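\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{sigmodel}{Signal Model}
\newcommand{\E}{\mathbb{E}}
\newcommand{\xhat}{\hat{x}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Blk}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Multiscale CS-residual (MS-CS): The Optimal Number of Measurements for Tracking a Sparsely Changing Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study causal reconstruction, from noisy linear measurements, of a sequence of $s$-sparse signals of length $m$ in which at most $k$ entries change per frame. We show that $\Theta(k\log(em/k)\log(es/k))$ measurements per frame are necessary and sufficient to keep the worst-case mean squared error, at all times, within a constant factor of what full sampling allows. This can be far smaller than $s$. For signals that are not sparse at all it is $\Theta(k\log^2(em/k))$, one logarithm more than static compressed sensing (CS) needs. The lower bound holds for all nonadaptive designs and all causal estimators. The upper bound is attained by a recursive polynomial-time algorithm, MS-CS, which needs no condition on coefficient magnitudes, does not know the noise level, and recovers from an unknown initial signal. We bound its error for arbitrary signal sequences. This gives stability under stochastic signal models, and an error within a logarithmic factor of the genie-aided Kalman filter's in a regime with fewer measurements than nonzero coefficients. A variant works with random Fourier samples.
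\end{abstract}

\section{Introduction}

Suppose that a signal of length $m$ evolves in time, that we get $n\ll m$ noisy linear measurements of each frame, and that each frame must be reconstructed before the next one arrives. Real-time dynamic MRI and single-pixel video are the standard examples \cite{lscs,review}. If each frame is $s$-sparse, applying compressed sensing (CS) \cite{dantzig} frame by frame takes about $s\log(m/s)$ measurements. But often only $k\ll s$ coefficients change appreciably between frames. Without noise, one can subtract the previous frame and recover the change from about $k\log(m/k)$ measurements. With noise, each such step leaves an error behind, and the errors accumulate. An algorithm is called \emph{stable} if its error has a small time-invariant bound.

Stability was proved for LS-CS by Vaswani \cite{lscs}, and later for modified-CS \cite{stab11,zhan} and for iterative soft thresholding \cite{balavoine}. These results assume a restricted isometry property (RIP) of order at least $s$, and so need $n\ge s$. Those of \cite{lscs,stab11,zhan} also need an accurate initialization and lower bounds on coefficient magnitudes. The guarantee for Kalman filtered CS (KF-CS) \cite{kfcs} needs as many measurements as static CS and allows no removals from the support. For sparse increments, Ba et al.\ \cite{ba} need an RIP whose order depends only on $k$, but their program treats a finite sequence as a batch. The recursive guarantees of Mota et al.\ \cite{mota} are for noiseless data. Stability under a stochastic signal model was posed as an open question in \cite{lscs}. Stability, under reasonable assumptions, of a method that exploits slow change of the signal values was posed in \cite{stab11}.

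The question we address is: \emph{how many measurements per frame does stable reconstruction need, and can this number be set by the rate of change instead of the support size?} We show that
\begin{equation}
n\ \asymp\ k\,\log\frac{em}{k}\,\log\frac{es}{k}
\label{law}
\end{equation}
is necessary and sufficient to match the accuracy of full sampling up to a constant factor (Theorem \ref{main}). The reason is that a coefficient which has been steady for $\tau$ frames costs only $1/\tau$ of what a new one costs. There are at most $k$ coefficients of each age, so the costs form a harmonic sum. Our algorithm achieves this sum, and our lower bound shows that no design avoids it. To our knowledge, neither direction of (\ref{law}) was known. The static case, $s=k$, is classical \cite{dantzig,cd,pw}.

Several of our ingredients are borrowed. Doing CS on a residual is the idea of \cite{lscs,kfcs}. Adding back the correlated residual is the debiasing step of \cite{amp,zz}. Choosing a window length by comparing confidence intervals is Lepski's method \cite{lepski,gn}. The lower bound combines the channel capacity argument for static CS \cite{pw} with the chronogram and information transfer techniques for dynamic data structures \cite{fs,pd}.

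We develop MS-CS in Sec.~\ref{algo}, bound its error in Sec.~\ref{bound}, and deduce stability in Sec.~\ref{stab}. Sec.~\ref{opt} contains the lower bound and the main result, and Sec.~\ref{concl} concludes. The proofs are in the Appendix. Nothing else depends on the subsection marked **.

\subsection{Notation}

We write $\|\cdot\|$ for the $\ell_2$ norm, $\|\cdot\|_0$ for the number of nonzero entries, and $\|\cdot\|_F$ for the Frobenius norm. The $i$th entry of $x_t$ is $x_{t,i}$. Logarithms are natural unless marked. The letters $c,C$ denote positive absolute constants that may change from line to line. The restricted isometry constant $\delta_S(G)$ is the least $\delta$ with $|\,\|Gx\|^2-\|x\|^2|\le\delta\|x\|^2$ whenever $\|x\|_0\le S$. To \emph{clip} a number to an interval is to replace it by the nearest point of the interval.

Throughout, $1\le k\le s\le m$ are integers, $m\ge16k$, and
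\[
L_m:=\log(em/k),\qquad L_s:=\log(es/k).
\]

\subsection{Problem Definition}

The signal is $x_t\in\mathbb{R}^m$, with $x_t=0$ for $t\le0$. For $t\ge1$ we observe
\begin{equation}
y_t=A_tx_t+w_t ,
\label{obs}
\end{equation}
where $A_t$ has a deterministic number, $n_t$, of rows. The matrices may be random. They are known to the estimator and are independent of the signal and the noise. Unless we say otherwise, the noise entries are i.i.d.\ $\N(0,\sigma^2)$, with $\sigma>0$, and independent of the signal.

\begin{definition}[Sparsely changing sequences]
$\X(s,k)$ is the set of sequences with $\|x_t\|_0\le s$ and $\|x_t-x_{t-1}\|_0\le k$ for all $t$. The magnitudes are unrestricted, and $s=m$ is allowed.
\end{definition}

\begin{definition}[Rate and risk]
A \emph{scheme of rate $n$} consists of matrices $A_t$ with
\begin{equation}
\sum_{t\le T}n_t\le nT,\qquad \sum_{t\le T}\E\|A_t\|_F^2\le mT\qquad\text{for all }T,
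\label{rate}
\end{equation}
and of estimates $\xhat_t$ computed from $y_1,\dots,y_t$ and the matrices. Its \emph{risk} is $\sup_{x\in\X(s,k)}\sup_t\E\|\xhat_t-x_t\|^2$.
\end{definition}

The second condition in (\ref{rate}) is the usual unit-norm column normalization, required only on average. Full sampling, $A_t=I$, satisfies it.

\section{Multiscale CS-residual (MS-CS)}
\label{algo}

CS on the residual $y_t-A_t\xhat_{t-1}$ removes the new change, however large it is. It cannot remove the old error, which is spread over too many coordinates, and it may amplify that error by a constant factor. We therefore use its output only as a pilot estimate. A second set of measurements turns the pilot into a very noisy but \emph{unbiased} estimate of $x_t$. Unbiased estimates can be averaged over time, and each coordinate can be averaged for as long as it has been steady.

Let $n_t=n=2\nu$ be even. For a large absolute constant $C_*$, set
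\[
J:=\lceil\log_2(2s/k)\rceil,\qquad \lambda:=32L_m,\qquad \kappa:=\lfloor n/(C_*L_m)\rfloor ,
\]
and assume that $\kappa\ge k$. Fix a $\nu\times m$ matrix $G$ with unit-norm columns and $\delta_{31\kappa}(G)\le1/3$. A random $\pm1/\sqrt\nu$ matrix has this property with high probability \cite{bddw}. We measure with
\[
A_t=\frac1{\sqrt2}\begin{bmatrix}GD_t\\ H_t\end{bmatrix},
\]
where $D_t$ is diagonal with random signs and $H_t$ has $\N(0,1/\nu)$ entries. All of these entries are independent, also across time. Let $y_t^{(1)},y_t^{(2)}$ be the two halves of $\sqrt2\,y_t$, and define $w_t^{(1)},w_t^{(2)}$ in the same way.

We do the CS step with orthogonal matching pursuit (OMP), because it needs no noise bound.

\begin{fact}[\cite{omp}]
\label{ompfact}
If $\delta_{31\kappa}(\Phi)\le1/3$ and $\|x\|_0\le\kappa$, then $30\kappa$ iterations of OMP applied to $\Phi x+w$ return an estimate within $C\|w\|$ of $x$.
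\end{fact}

\subsection{The MS-CS Algorithm and More Notation}

For $0\le j\le J$, let $\Blk_{t,j}$ be the $2^j$ consecutive times that end at $2^j\lfloor t/2^j\rfloor$. This is the last completed dyadic block of that length. It lies inside the window
\[
W_{t,j}:=\{t-2^{j+1}+2,\dots,t\}.
\]
Set $\xhat_0=0$, and $z_u=0$, $v_u=0$ for $u\le0$. For $t\ge1$ do the following.
\begin{enumerate}
\item \emph{CS-residual.} Run OMP, with matrix $GD_t$, on $y_t^{(1)}-GD_t\xhat_{t-1}$. Add its output to $\xhat_{t-1}$ to get the pilot $p_t$.
\item \emph{Debiasing.} Compute
\[
r_t=y_t^{(2)}-H_tp_t,\qquad z_t=p_t+H_t^\top r_t,\qquad v_t=\|r_t\|^2/\nu .
\]
\item \emph{Averaging.} For $0\le j\le J$, compute
\[
\bar z_{t,j}=2^{-j}\sum_{u\in\Blk_{t,j}}z_u,\qquad
\theta_{t,j}=2^{-j}\Big(\lambda\sum_{u\in\Blk_{t,j}}v_u\Big)^{1/2}.
\]
\item \emph{Clipping.} For each coordinate $i$, start from $0$ and clip successively to the intervals $(\bar z_{t,j})_i\pm\theta_{t,j}$, in the order $j=J,J-1,\dots,0$. Output the result as $\xhat_{t,i}$.
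\end{enumerate}

The algorithm keeps one finished and one running sum per scale, so its state has $O(mL_s)$ numbers. A frame costs $O(\kappa nm)$ operations. Neither $\sigma$ nor any bound on the signal is used.

\section{Bounding MS-CS Error}
\label{bound}

In this section the signal and the noise are \emph{arbitrary} square-integrable processes, independent of the matrices, with $\E\|w_t\|^2\le n\sigma^2$. Let $\Err_t:=\E\|\xhat_t-x_t\|^2$, with $\Err_t=0$ for $t\le0$. We first define a dynamic analogue of the best $d$-term approximation error.

\begin{definition}[Define $b_{t,i}$, $\eps_t(d)$]
Let
\[
b_{t,i}(j):=\max_{u\in W_{t,j}}|x_{u,i}-x_{t,i}|\quad(0\le j\le J),\qquad b_{t,i}(\infty):=|x_{t,i}|+b_{t,i}(J).
\]
A \emph{budget} is a nonrandom list of nonnegative integers $k_0,\dots,k_J$. Its cost is $\sum_jk_j2^{-j}$. An \emph{assignment} for this budget gives each coordinate a scale $j(i)\in\{0,\dots,J,\infty\}$, and uses each finite scale $j$ at most $k_j$ times. Define
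\[
\eps_t^2(d):=\min_{\text{budgets of cost}\le d}\ \E\min_{\text{assignments}}\ \sum_{i=1}^m b_{t,i}(j(i))^2 .
\]
\end{definition}

Thus a coordinate can be described exactly at cost $1$, treated as constant over about $2^j$ frames at cost $2^{-j}$, or treated as zero at no cost.

\subsection{Four Key Lemmas}

The first lemma bounds the noise level of $z_t$ by the previous error. The other three bound the new error by the recent noise levels. Let $\F_t$ be generated by the entire signal and noise sequences and by all other randomness up to time $t$.

\begin{lemma}[CS-residual step]
\label{pilot}
For $d\le\kappa$, $\ \E v_t\le C\big(\sigma^2+(\Err_{t-1}+\eps_t^2(d))/n\big)$.
\end{lemma}

\begin{lemma}[Debiasing step]
\label{debias}
On an enlarged probability space, $z_t=x_t+\sqrt{v_t}\,\zeta_t+\eta_t$. Here $\zeta_t\sim\N(0,I)$ is independent of $(\F_{t-1},v_t)$, while $\E[\eta_t|\F_{t-1}]=0$ and $\E\|\eta_t\|^2\le3\E v_t$.
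\end{lemma}

\begin{lemma}[Random thresholds]
\label{selfnorm}
Fix a coordinate $i$ and a finite interval of times. Let $Z=\sum_u\sqrt{v_u}\,\zeta_{u,i}$ and $V=\sum_uv_u$, summed over that interval. Then
\[
\E\big(|Z|-\sqrt{\lambda V}\big)_+^2\le171\,e^{-\lambda/32}\,\E V .
\]
\end{lemma}

\begin{lemma}[Clipping step]
\label{clip}
Let $\hat\xi$ be obtained by clipping $0$ successively to intervals of radii $\theta_J,\dots,\theta_0$. Let $\chi_j$ be the distance from a number $\xi$ to the interval with index $j$. Then
\[
|\hat\xi-\xi|\le2\theta_j+\max_{l\le j}\chi_l\quad\text{for every }j,\qquad\text{and}\qquad|\hat\xi-\xi|\le|\xi|+\max_{l\le J}\chi_l .
\]
\end{lemma}

Only the \emph{mean} of $V$ appears in Lemma \ref{selfnorm}. This lets us close the feedback loop in mean square, with no union bound over time.

\subsection{The Error Bound}

\begin{theorem}[MS-CS error bound]
\label{oracle}
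For every $d\in[k,\kappa]$,
\[
\sup_t\E\|\xhat_t-x_t\|^2\le C\Big(\sigma^2dL_m+\sup_t\eps_t^2(d)\Big).
\]
The same holds with $\limsup_t$ in place of $\sup_t$ on both sides.
\end{theorem}

The lemmas and the theorem are proved in Appendix A. The algorithm does not know $d$, so it attains the best of these bounds. The $\limsup$ form shows that any initial error is forgotten. The proof shows that its effect halves every $2^{J+1}=O(s/k)$ frames.

\section{MS-CS Stability}
\label{stab}

\subsection{Signal Model}

We let a few coefficients change arbitrarily while all the others fluctuate.

\begin{sigmodel}
\label{model}
The signal is square-integrable and the following hold at all $t$.
\begin{enumerate}
\item \emph{Support.} $x_t$ vanishes outside a set $N_t$, possibly random, with $|N_t|\le s$, $|N_t\setminus N_{t-1}|\le k$ and $|N_{t-1}\setminus N_t|\le k$.
\item \emph{Values.} $x_t-x_{t-1}=\Delta_t+f_t$ with $\|\Delta_t\|_0\le k$.
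\item \emph{Fluctuations.} For a nondecreasing function $Q\ge0$ and all integers $1\le\tau\le8s/k$,
\[
\sum_{i=1}^m\E\max_{1\le l\le\tau}(f_{t,i}+\dots+f_{t-l+1,i})^2\le Q(\tau).
\]
\end{enumerate}
\end{sigmodel}

\subsection{The Stability Result}

\begin{corollary}[MS-CS stability]
\label{stabcor}
Under Signal Model \ref{model}, if $n\ge CkL_mL_s$, then $\kappa\ge9kJ$ and
\[
\sup_t\E\|\xhat_t-x_t\|^2\le C\min_{9kJ\le d\le\kappa}\big[\sigma^2dL_m+Q(72s/d)\big].
\]
If the model holds only from some time on, for instance because $x_1$ is an arbitrary unknown $s$-sparse vector, the bound holds for $\limsup_t$.
\end{corollary}

The proof is in Appendix B. We point out three cases.

\emph{Sparse changes.} Sequences in $\X(s,k)$ have $Q=0$, so the error is at most $C\sigma^2kL_mL_s$. After its initial frame, the signal model of \cite{lscs} is of this type, with $s=S_0$ and $k=2S_a$. It can therefore be tracked with $O(S_a\log(em/S_a)\log(eS_0/S_a))$ measurements per frame, whatever its magnitudes, rates of increase and delays between additions.

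\emph{Stationary fluctuations.} In the model proposed at the end of \cite{lscs}, entering and leaving coefficients follow random walks with drift, the others are stationary, and the support changes at random. Write such a signal as $\bar x_t+\phi_t$, where $\phi_t$ is the stationary fluctuation. Suppose that at most $k$ coefficients are in transition at a time, so that $\bar x\in\X(s,k)$. Suppose also that, given the supports, the entries of $\phi_t$ on $N_t$ are centered Gaussian with variance at most $\gamma^2$, with any correlations. At most $9s$ coordinates are active over $8s/k$ steps, so the Gaussian maximal inequality gives $Q(\tau)=Cs\gamma^2\log(2+\tau)$. The error is then at most $C(\sigma^2kL_m+s\gamma^2)L_s$ at all times. This holds for every prior on the support and on the transitions that respects the stated counts.

\emph{Random walks.} In the KF-CS model \cite{kfcs}, the sets $N_t$ are deterministic but unknown. Each coefficient in $N_t$ receives an independent $\N(0,q)$ increment, and removed coefficients are set to zero. Doob's inequality gives $Q(\tau)=16sq\tau$. The \emph{genie-aided Kalman filter}, which is told the sets $N_t$, is the minimum mean squared error (MSE) estimator for this model.

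\begin{corollary}[Comparison with the genie-aided Kalman filter]
\label{kf}
Assume the random walk model, with $N_0=\emptyset$ and supports as in Signal Model \ref{model}. If $n\ge CkL_mL_s$, then
\begin{equation}
\sup_t\E\|\xhat_t-x_t\|^2\le C\Big(\sigma^2kL_mL_s+s\sigma\sqrt{qL_m}+\frac{s^2qL_m}{n}\Big).
\label{kfbound}
\end{equation}
Suppose also that $n\le s/4$ and $\sigma/\sqrt q\le s/(2kL_s)$. Then, at every $t$ with $|N_t|=s$, the MSE of MS-CS is at most $CL_m$ times that of the genie-aided Kalman filter on the same measurements.
\end{corollary}

This is also proved in Appendix B. The last condition says that the memory of a fully sampled Kalman filter, $\sigma/\sqrt q$, is somewhat shorter than the time, $s/k$, in which the support can turn over. The Dantzig selector loses a similar logarithmic factor against genie-aided least squares \cite{dantzig}.

\subsection{Fourier Measurements**}

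Now let the rows of $A_t$ be $a^*/\sqrt n$, where the vectors $a\in\mathbb{C}^m$ satisfy $\E aa^*=I$ and $\|a\|_\infty\le\mu$. Uniformly sampled Fourier coefficients have $\mu=1$. Variable-density Fourier sampling of 2D Haar wavelet coefficients has $\mu^2=O(\log m)$ after reweighting \cite{kw}. Here we assume only that the pairs $(a,w)$, of a row and its noise entry, are independent across measurements, with $\E[w|a]=0$ and $\E|w|^2\le\sigma^2$.

\begin{theorem}[Stability with Fourier samples]
\label{fourier}
Let $x_1,x_2,\dots$ be deterministic and $s$-sparse, with $\|x_t-x_{t-1}\|_0\le k$ for $t\ge2$ and $\|x_t\|^2\le\Gamma n\sigma^2$. Let $\sigma$ and $\Gamma\ge2$ be known. Let $0<\delta<1$ and $\Lambda_0:=\log(m\log(2\Gamma)/\delta)$. If
\[
n\ge C\mu^2k\,(L_s+\log\Gamma)\,\Lambda_0 ,
\]
then a recursive polynomial-time variant of MS-CS has the following property. At each $t\ge C(s/k)\log\Gamma$, with probability at least $1-\delta$,
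\[
\|\xhat_t-x_t\|^2\le C\mu^2\sigma^2kL_s\Lambda_0 .
\]
\end{theorem}

The variant and the proof are in Appendix E. For $\mu=1$, and $\Gamma$ and $1/\delta$ polynomial in $m$, it uses $O(k\log^2m)$ samples per frame.

\section{The Optimal Number of Measurements}
\label{opt}

\subsection{The Key Lemma}

The locations of the changes carry only about $kL_m$ nats per frame, so counting them cannot give the second logarithm in (\ref{law}). It comes from the requirement that the error be small at \emph{every} time.

Consider a change of squared size $a^2/B^j$. It must be located within about $B^j$ frames, or such changes pile up. It is too weak to be located within $B^{j-1}$ frames. So the information about it must arrive at a lag between $B^{j-1}$ and $B^j$. Now let the changes grow in size as a target frame approaches. That one frame must then carry information about the changes at all scales. Since the design does not know the target, a typical frame must have this capacity. The following lemma, proved in Appendix C, makes this precise.

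\begin{lemma}[Information transfer]
\label{transfer}
Let $B\ge2$, $h\ge0$ and $M\ge4$ be integers with $kB^h\le s$ and $kB^hM\le m$. Let $K:=k(h+1)\log M$. If a scheme of rate $n$ has risk at most $R\in(0,\infty)$, then $R\ge\sigma^2K/256$. If also $B\ge512R/(\sigma^2K)$, then
\[
n\log\Big(1+\frac{32R}{n\sigma^2}\Big)\ge\frac K{16}.
\]
\end{lemma}

\subsection{The Main Result}

Let $R_0:=\sigma^2kL_mL_s$. For $\rho\ge2$, let $n^*(\rho)$ be the infimum of the rates of schemes with risk at most $\rho R_0$, and let
\[
\Psi(\rho):=k\Big(1+\frac{L_m}{\log\rho}\Big)\Big(1+\frac{L_s}{\log\rho}\Big).
\]

\begin{theorem}[Measurement complexity of stable reconstruction]
\label{main}
There are absolute constants $c,C$ and $\rho_0\ge2$ such that the following hold.
\begin{enumerate}
\item Every scheme, including full sampling, has risk at least $cR_0$.
\item MS-CS has risk at most $\rho_0R_0$ with at most $CkL_mL_s$ measurements in every frame.
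\item For every $\rho\ge2$, $\ n^*(\rho)\ge c\,\Psi(\rho)$.
\item For every $\rho\ge CL_s^4$, $\ n^*(\rho)\le C\,\Psi(\rho)$.
\end{enumerate}
In particular, $n^*(\rho)=\Theta(kL_mL_s)$ for every constant $\rho\ge\rho_0$.
\end{theorem}

The proof is in Appendix D.

\subsection{Discussion}

The first factor in parentheses in $\Psi$ is the cost of locating a change, and it is already present in static CS. The second is the cost of stability. For example, take $s=m$ and the static rate $n\asymp k\log(m/k)$. By parts 3 and 4, as $m/k\to\infty$ the best risk exceeds that of full sampling by a factor $\exp\big(\Theta(\sqrt{\log(m/k)})\big)$.

The lower bound allows unlimited memory and computation, any dependence between the matrices at different times, and bursts of measurements such as key frames. Its signals are very simple: each coefficient leaves zero at most once and then stays constant.

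Unlike \cite{lscs}, we let the matrix vary with time. This is unavoidable when $n<s$. A fixed $A$ then has an $s$-sparse null vector $\xi$. By repeatedly adding $\epsilon\xi$, $k$ entries at a time, one reaches any multiple of $\xi$ with $\sum_t\|Ax_t\|^2=O(\epsilon)$. As $\epsilon\to0$ this sequence becomes indistinguishable from zero, so the risk is infinite.

\section{Conclusions}
\label{concl}

We determined, up to constants, the number of measurements per frame that is needed to track a sparsely changing signal as accurately as full sampling can. It depends on the support size only through a logarithm. A recursive algorithm attains it, and the same algorithm is stable under stochastic signal models.

Some questions remain open. For $\rho_0\le\rho\le CL_s^4$, our bounds on $n^*(\rho)$ differ by a factor of up to $O(\log^2(2L_s))$. The scheme behind part 4 of Theorem \ref{main} uses bursts and exhaustive search, and we have not shown that both can be avoided. We have not studied matrices that adapt to past observations, or signals that depend on the matrices. Finally, we made no attempt to optimize constants.

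\appendix

\subsection{Error Bound: Proofs of Lemmas \ref{pilot}--\ref{clip} and Theorem \ref{oracle}}

\emph{Proof of Lemma \ref{pilot}:}
Take a budget and an assignment that attain $\eps_t(d)$. Let $\xi$ be the restriction of $x_t-x_{t-1}$ to the coordinates with $j(i)=0$. There are at most $k_0\le d\le\kappa$ of them. Every other coordinate has $|x_{t,i}-x_{t-1,i}|\le b_{t,i}(j(i))$, because $t-1\in W_{t,1}$ and $J\ge1$. Hence $\xi':=x_t-\xhat_{t-1}-\xi$ satisfies $\E\|\xi'\|^2\le2\Err_{t-1}+2\eps_t^2(d)$.

The input to OMP is $GD_t\xi+(GD_t\xi'+w_t^{(1)})$, and $GD_t$ has the same isometry constants as $G$. By Fact \ref{ompfact},
\[
\|x_t-p_t\|\le\|\xi'\|+C\|GD_t\xi'+w_t^{(1)}\| .
\]
Since $\xi'$ is independent of $D_t$ and $G$ has unit-norm columns, $\E\|GD_t\xi'\|^2=\E\|\xi'\|^2$. So $\E\|x_t-p_t\|^2\le C(\Err_{t-1}+\eps_t^2(d)+n\sigma^2)$. Finally, $H_t$ is independent of $(x_t,p_t,w_t)$, so $\nu\,\E v_t=\E\|x_t-p_t\|^2+\E\|w_t^{(2)}\|^2$. $\blacksquare$

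\emph{Proof of Lemma \ref{debias}:}
Condition on $\F_{t-1}$ and $D_t$. This fixes $\beta:=x_t-p_t$ and $w:=w_t^{(2)}$. Write $\beta=\|\beta\|o$ with $o$ a unit vector, and let $P=I-oo^\top$. Put
\[
g=\sqrt\nu\,H_to,\qquad \tilde H=\sqrt\nu\,H_tP+g'o^\top,
\]
where $g'$ is a new standard Gaussian vector. Then $g$ and $\tilde H$ are independent and have i.i.d.\ standard Gaussian entries. The residual $r_t=\|\beta\|g/\sqrt\nu+w$ is a function of $g$. So $\zeta_t:=\tilde H^\top r_t/\|r_t\|$ is $\N(0,I)$ and independent of $g$. (If $r_t=0$, use any fixed unit vector for $r_t/\|r_t\|$.) We have $H_t^\top r_t=o\,g^\top r_t/\sqrt\nu+\sqrt{v_t}\,P\zeta_t$. This gives the decomposition, with
\[
\eta_t=\Big[\|\beta\|\Big(\frac{\|g\|^2}\nu-1\Big)+\frac{g^\top w}{\sqrt\nu}-\sqrt{v_t}\,o^\top\zeta_t\Big]o .
\]
The three terms are centered and uncorrelated. Their variances are $2\|\beta\|^2/\nu$, $\|w\|^2/\nu$ and $(\|\beta\|^2+\|w\|^2)/\nu$. The last of these is the conditional mean of $v_t$, and their sum is at most three times it. $\blacksquare$

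\emph{Proof of Lemma \ref{selfnorm}:}
We use Burkholder's good-$\lambda$ method \cite{burk}. Using independent Brownian bridges, realize each $\zeta_{u,i}$ as the endpoint of a Brownian motion on a unit interval, revealed after $\F_{u-1}$ and $v_u$. Then $Z$ is the final value of a continuous martingale that starts at $0$ and has total quadratic variation $V$. Let $Z^*$ be the maximum of its absolute value. By Doob's inequality, $\E (Z^*)^2\le4\E V$.

Fix $a>0$. If $2a<|Z|\le4a$ and $Z^2>\lambda V$, then the martingale hits $\pm a$ and afterwards moves by at least $a$, with quadratic variation less than $16a^2/\lambda$. The exponential martingale inequality, applied from the hitting time, bounds the probability of this by $2e^{-\lambda/32}\Pr(Z^*\ge a)$. Summing over $a=2^l$, $l\in\mathbb{Z}$, we get
\[
\E Z^2\one\{Z^2>\lambda V\}\le32e^{-\lambda/32}\sum_l4^l\Pr(Z^*\ge2^l)\le\tfrac{128}3e^{-\lambda/32}\E(Z^*)^2\le171e^{-\lambda/32}\E V .
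\]
The left side is at least $\E(|Z|-\sqrt{\lambda V})_+^2$. $\blacksquare$

\emph{Proof of Lemma \ref{clip}:}
Right after the clip with index $j$, the error is at most $2\theta_j+\chi_j$. The output of the clip with index $l$ lies between its input and the point of that interval nearest to $\xi$. So its error is at most the larger of the previous error and $\chi_l$. Iterate this, starting either from index $j$ or from the initial error $|\xi|$. $\blacksquare$

\emph{Proof of Theorem \ref{oracle}:}
Fix $t$, and take a budget and an assignment that attain $\eps_t(d)$. Let $v^*:=\max_{u\in W_{t,J}}\E v_u$. Let $\bar\gamma_j$ and $\bar\eta_j$ be the averages of $\sqrt{v_u}\zeta_u$ and $\eta_u$ over $\Blk_{t,j}$, where both are zero for $u\le0$. By Lemma \ref{debias}, the distance from $x_{t,i}$ to its interval at scale $j$ is at most
\[
b_{t,i}(j)+(|\bar\gamma_{j,i}|-\theta_{t,j})_++|\bar\eta_{j,i}| .
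\]
Since $b_{t,i}(j)$ is nondecreasing in $j$, Lemma \ref{clip} gives, with $\theta_{t,\infty}:=0$,
\[
\tfrac14(\xhat_{t,i}-x_{t,i})^2\le b_{t,i}(j(i))^2+4\theta_{t,j(i)}^2+\sum_{j=0}^J(|\bar\gamma_{j,i}|-\theta_{t,j})_+^2+\sum_{j=0}^J\bar\eta_{j,i}^2 .
\]
Sum over $i$ and take expectations. The four terms are bounded as follows.
\begin{enumerate}
\item The first gives $\eps_t^2(d)$.
\item The second gives at most $4\sum_jk_j\E\theta_{t,j}^2\le4\lambda v^*\sum_jk_j2^{-j}\le4\lambda dv^*$.
\item By Lemma \ref{selfnorm} and $me^{-\lambda/32}=k/e$, the third gives at most $171(k/e)v^*\sum_j2^{-j}\le126kv^*$.
\item The $\eta_u$ are orthogonal, so the fourth gives at most $3v^*\sum_j2^{-j}\le6v^*$.
\end{enumerate}
As $d\ge k$, we get $\Err_t\le4\eps_t^2(d)+CdL_mv^*$. Now apply Lemma \ref{pilot} and use $dL_m/n\le1/C_*$. For $C_*$ large enough,
\[
\Err_t\le C\Big(\sigma^2dL_m+\max_{u\in W_{t,J}}\eps_u^2(d)\Big)+\frac12\max_{u\in W_{t,J}}\Err_{u-1}.
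\]
Induction on $t$ shows that every $\Err_t$ is finite and gives the first claim. If $\limsup_t\eps_t(d)<\infty$, then $\Err_t$ is bounded, and taking $\limsup$ on both sides gives the second. $\blacksquare$

\subsection{Stability: Proofs of Corollaries \ref{stabcor} and \ref{kf}}

\emph{Proof of Corollary \ref{stabcor}:}
We have $J\le CL_s$, so $\kappa\ge9kJ$. Also $2s/k\le2^J<4s/k$. Fix $d\in[9kJ,\kappa]$ and let $j_*$ be the least $j\ge0$ with $9s2^{-j}\le d/2$. Then $j_*\le J$ and $2^{j_*+1}-2\le72s/d\le8s/k$.

Give scale $\infty$ to the coordinates that vanish throughout $W_{t,J}$. They have $b_{t,i}(\infty)=0$. At most $s+k2^{J+1}\le9s$ coordinates remain. Give each of them the largest scale $j\le j_*$ such that $\Delta_{u,i}=0$ at the $2^{j+1}-2$ most recent times $u\le t$. The scale $j=0$ always qualifies.

A coordinate of scale $j<j_*$ has a nonzero $\Delta_{u,i}$ at one of the last $2^{j+2}$ times. So we can use the budget $k_j=k2^{j+2}$ for $j<j_*$, $k_{j_*}=9s$, and $k_j=0$ for $j>j_*$. Its cost is at most $4kJ+d/2\le d$. For a coordinate of finite scale, $b_{t,i}(j(i))$ is a maximum of absolute partial sums of $f$ of length at most $2^{j_*+1}-2$. Hence $\eps_t^2(d)\le Q(72s/d)$, and Theorem \ref{oracle} applies. We used the model only within $W_{t,J}$, so the $\limsup$ claim follows as well. $\blacksquare$

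\emph{Proof of Corollary \ref{kf}:}
To get (\ref{kfbound}), use Corollary \ref{stabcor} with $d$ equal to $s\sqrt q/(\sigma\sqrt{L_m})$ clipped to $[9kJ,\kappa]$.

Next we bound the genie's MSE from below. For $\tau\le s/(2k)$, the set $P_\tau:=\bigcap_{t-\tau<u\le t}N_u$ has at least $s-k\tau\ge s/2$ elements.

First take $\tau=\lfloor s/(4n)\rfloor\ge s/(8n)$, and condition on the matrices. The vectors supported on $P_\tau$ that are annihilated by $A_{t-\tau+1},\dots,A_t$ form a subspace of dimension at least $s/4$. The projections of the last $\tau$ Gaussian increments on this subspace do not affect the data, and they are independent of all the remaining randomness. So the MSE is at least $(s/4)q\tau\ge s^2q/(32n)$.

If $\sigma<\sqrt q$, this is also at least $s\sigma\sqrt q/8$. Otherwise take $\tau=\lfloor\sigma/\sqrt q\rfloor$ and $i\in P_\tau$. Reveal the deviations of the last $\tau$ increments of coordinate $i$ from their mean, and all other increments. The sum of those $\tau$ increments is still $\N(0,q\tau)$. It enters each of the last $\tau$ frames through a multiple, at most $1$, of column $i$. These columns have mean squared norm $1$. By Jensen's inequality, the mean posterior variance is at least
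\[
\big(1/(q\tau)+\tau/\sigma^2\big)^{-1}\ge q\tau/2\ge\sigma\sqrt q/4 .
\]
Summing over $P_\tau$ gives $s\sigma\sqrt q/8$ again.

So the genie's MSE is at least $c(s^2q/n+s\sigma\sqrt q)$. By assumption $\sigma^2kL_s\le s\sigma\sqrt q/2$. Comparing with (\ref{kfbound}) finishes the proof. $\blacksquare$

\subsection{Lower Bound: Proof of Lemma \ref{transfer}}

Let $T=B^h$, $a^2=32R/(k(h+1))$ and $a_j=aB^{-j/2}$. For $0\le j\le h$, cut $\{1,\dots,T\}$ into consecutive \emph{$j$-blocks} of length $B^j$. Let $\ell(u,t)$ be the least $j$ such that $u$ and $t$ lie in the same $j$-block. Because the blocks are nested intervals,
\begin{equation}
\ell(u',t)=\max\{\ell(u',u),\ell(u,t)\}\qquad\text{for }u'\le u\le t .
\label{ultra}
\end{equation}

A \emph{symbol} is a pair $\alpha=(u,r)$ with $1\le u\le T$ and $1\le r\le k$. Order the symbols lexicographically. Using a uniformly random permutation of the $m$ coordinates, give each symbol its own ordered group of $M$ coordinates. Let $\Theta$ consist of this permutation, the matrices, and any randomness of the estimator. Let the $U_\alpha$ be uniform on $\{1,\dots,M\}$ and independent of each other and of everything else. To \emph{switch on} $\alpha=(u,r)$ with amplitude $b$ is to set the $U_\alpha$th coordinate of its group to $b$ from time $u$ onward. That coordinate is uniform on $\{1,\dots,m\}$ and independent of the matrices. So its column in $A_t$ has mean squared norm $F_t:=\E\|A_t\|_F^2/m$, and $\sum_{t\le T}F_t\le T$.

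We use two families of random signals.
\begin{itemize}
\item The prior $P_t$, for a target time $t\le T$, switches on each $(u,r)$ with $u\le t$, with amplitude $a_{\ell(u,t)}$. Its signals lie in $\X(s,k)$, and $\|x_t\|^2\le k\sum_jB^ja_j^2=32R$.
\item The experiment $(\alpha,j)$, for $\alpha=(u,r)$ and $0\le j\le h$, switches on only the symbols $(u',r')\le\alpha$, with amplitudes $a_{\max\{j,\ell(u',u)\}}$. Call its observations $Y_t^{\alpha,j}$.
\end{itemize}
By (\ref{ultra}), the two families are linked as follows.
\begin{quote}
$(*)$ Let $\alpha=(u,r)$, $u\le t$ and $j=\ell(u,t)$. Under $P_t$, subtracting the contributions of all symbols later than $\alpha$ from $y_1,\dots,y_t$ leaves exactly $Y_1^{\alpha,j},\dots,Y_t^{\alpha,j}$.
\end{quote}
Define the mutual informations
\[
\iota(\alpha,j,t):=I\big(U_\alpha;Y_t^{\alpha,j}\,\big|\,Y_{<t}^{\alpha,j},\Theta\big),\qquad
I(\alpha,j):=\sum_{t\ge u:\ \ell(u,t)\le j}\iota(\alpha,j,t).
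\]
Note that $\iota(\alpha,j,t)=0$ for $t<u$. So $I(\alpha,j)$ is the information about $U_\alpha$ that experiment $(\alpha,j)$ has delivered by the end of the $j$-block of $u$. Let $\bar I$ be the average of $I(\alpha,j)$ over all $kT(h+1)$ pairs $(\alpha,j)$. The lemma follows from three claims.

\begin{claim}[The information must arrive]
$\bar I\ge(\log M)/16$.
\end{claim}

\emph{Proof:} Work under $P_t$, with $\alpha=(u,r)$, $u\le t$ and $j=\ell(u,t)$. Guess $U_\alpha$ by the largest entry of $\xhat_t$ in the group of $\alpha$. If the guess is wrong, the squared error on that group is at least $a_j^2/2$. By independence of the symbols and $(*)$,
\[
I(U_\alpha;y_{\le t}|\Theta)\le I(U_\alpha;y_{\le t}|U_{>\alpha},\Theta)=I(U_\alpha;Y_{\le t}^{\alpha,j}|\Theta)\le I(\alpha,j).
\]
By Fano's inequality and $M\ge4$, the guess is wrong with probability at least $\frac12-I(\alpha,j)/\log M$. The groups are disjoint, so their errors add, and the total expected error is at most $R$. Summing over $t$ gives
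\[
TR\ge\frac{a^2}2\sum_{\alpha,j}\omega(u,j)\Big(\frac12-\frac{I(\alpha,j)}{\log M}\Big),\qquad
\omega(u,j):=B^{-j}\,|\{t\ge u:\ell(u,t)=j\}| .
\]
The weights $\omega(u,j)$ lie in $[0,1]$. Their average over $u$ is $1$ for $j=0$ and $(B-1)/(2B)\ge1/4$ for $j\ge1$. Hence $R\ge16R\,(1/8-\bar I/\log M)$, which is the claim.

\begin{claim}[It cannot arrive early]
For $0\le l\le j\le h$,
\[
\sum_\alpha\ \sum_{t\ge u:\ \ell(u,t)\le l}\iota(\alpha,j,t)\le\frac{kTa^2B^{l-j}}{2\sigma^2}.
\]
\end{claim}

\emph{Proof:} The inner sum is the information about $U_\alpha$ delivered by the end of the $l$-block of $u$. It can only increase if we condition on the independent variables $U_{<\alpha}$. What is then left is a Gaussian channel whose input is the single symbol $\alpha$, of amplitude $a_j$. Its mutual information is at most its mean energy divided by $2\sigma^2$. This equals $a_j^2\sum_tF_t/(2\sigma^2)$, summed over the same times $t$. Each $t$ occurs for at most $kB^l$ symbols, and $\sum_{t\le T}F_t\le T$.

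\begin{claim}[All scales share the same measurements]
\[
\sum_{\alpha,j}\ \sum_{t\ge u:\ \ell(u,t)=j}\iota(\alpha,j,t)\le\frac{nT}2\log\Big(1+\frac{32R}{n\sigma^2}\Big).
\]
\end{claim}

\emph{Proof:} Fix $t$ and work under $P_t$. Let $U$ be the collection of symbols with $u\le t$. Apply the chain rule from the latest symbol to the earliest, and then $(*)$:
\[
I(U;y_t|y_{<t},\Theta)=\sum_{\alpha:\,u\le t}I(U_\alpha;y_t|y_{<t},U_{>\alpha},\Theta)=\sum_{\alpha:\,u\le t}\iota(\alpha,\ell(u,t),t).
\]
Given $\Theta$, the symbols are independent, so their variances add. Thus $\E\|A_tx_t-\E[A_tx_t|\Theta]\|^2\le32RF_t$. The Gaussian maximum entropy bound and Jensen's inequality give
\[
I(U;y_t|y_{<t},\Theta)\le\frac{n_t}2\log\Big(1+\frac{32RF_t}{n_t\sigma^2}\Big),
\]
read as $0$ if $n_t=0$. The right side is jointly concave and nondecreasing in $(n_t,F_t)$. Sum over $t$ and use (\ref{rate}).

\emph{Conclusion:} Claim 2 with $l=j$ gives $\bar I\le a^2/(2\sigma^2)$. With Claim 1, this is $R\ge\sigma^2K/256$.

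Now let $B\ge512R/(\sigma^2K)$. By Claim 1, $\sum_{\alpha,j}I(\alpha,j)\ge TK/16$. By Claim 2 with $l=j-1$, the terms with $\ell(u,t)<j$ contribute at most $16RT/(\sigma^2B)\le TK/32$. So the terms with $\ell(u,t)=j$ contribute at least $TK/32$. Claim 3 completes the proof. $\blacksquare$

\subsection{Main Result: Proof of Theorem \ref{main}}

\emph{Parts 1 and 3.} Given $B\ge2$, let $M=\lfloor\sqrt{m/k}\rfloor$ and let $h$ be the largest integer with $B^h\le\min\{s/k,\sqrt{m/k}\}$. These satisfy the size conditions of Lemma \ref{transfer}. We have $\log M\ge cL_m$. Since $s\le m$, we also have $h+1\ge\max\{1,\log(s/k)/(2\log B)\}$. Therefore
\begin{equation}
K\ge ckL_m(1+L_s/\log B).
\label{Kbound}
\end{equation}
Taking $B=2$ proves part 1.

For part 3, let $R=\rho R_0$ and $B=\lceil C_1\rho^2\rceil$. By (\ref{Kbound}), $512R/(\sigma^2K)\le C\rho\log B$. This is at most $B$ if the absolute constant $C_1$ is large. With $X:=K/n$, Lemma \ref{transfer} now gives
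\[
X\le16\log(1+BX)\le16\log B+16\log(1+X).
\]
So $X\le C\log B\le C\log\rho$, and
\[
n\ge ck\,\frac{L_m}{\log\rho}\Big(1+\frac{L_s}{\log\rho}\Big).
\]
We also have $n\ge n_1\ge k$. Otherwise $A_1$ has a null vector on the first $k$ coordinates, and an $\N(0,b^2I)$ prior on them forces risk at least $b^2$, for every $b$. Since $L_s\le L_m$, the two bounds together give $n\ge c\Psi(\rho)$.

\emph{Part 2.} The MS-CS matrices have $\E\|A_t\|_F^2=m$. Apply Corollary \ref{stabcor} with $Q=0$ and $d=9kJ$.

\emph{Part 4.} We use a hierarchy of key frames. Let $B=\lfloor\rho^{1/8}\rfloor\ge2$ and $h=\lceil\log(s/k)/\log B\rceil$. For $0\le j\le h$, let
\[
d_j=\min\{2kB^j,m\},\qquad \nu_j=\lceil2d_j(1+2L_m/\log B)\rceil .
\]
By \cite[Prop.~A.3]{hmt}, the least singular value of an $N\times d$ standard Gaussian matrix, $N\ge d\ge2$, is at most $\epsilon$ with probability at most $(e\epsilon\sqrt N/(N-d+1))^{N-d+1}$. For $N=\nu_j$, $d=d_j$ and $\epsilon=\sqrt{\nu_j}/(2eB)$, this is at most $B^{-\nu_j/2}\le e^{-2d_jL_m}$. There are at most $e^{d_jL_m}$ sets of $d_j$ columns. Also, a $\nu_j\times m$ standard Gaussian matrix has squared Frobenius norm at most $2\nu_jm$ with probability at least $1/2$. Dividing a good realization by $\sqrt{2\nu_j}$ gives a matrix $\Phi_j$ with
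\[
\|\Phi_j\|_F^2\le m,\qquad\|\Phi_j\xi\|\ge\|\xi\|/(8B)\quad\text{whenever }\|\xi\|_0\le d_j .
\]
At every time divisible by $B^j$, measure with $\sqrt{B^j/(h+1)}\,\Phi_j$. Then (\ref{rate}) holds with $n=\sum_j\nu_jB^{-j}\le C\Psi(\rho)$.

For $j<h$ and such a time $t$, subtract the level-$j$ measurements at time $t-B^j$, which are zero at time $0$. Estimate $x_t-x_{t-B^j}$ by least squares over all $kB^j$-sparse vectors. For $j=h$, estimate $x_t$ itself in this way, which is possible since $s\le kB^h$. The fitted measurements differ from the noiseless ones by at most twice the norm of the noise. So each estimate has MSE at most
\[
CB^2(h+1)B^{-j}\nu_j\sigma^2\le CB^2(h+1)\sigma^2kL_m .
\]
The base-$B$ expansion of $t$ writes $x_t$ as a sum of at most $(h+1)B$ of the estimated vectors. By the triangle inequality, the risk is at most $CB^4(h+1)^3\sigma^2kL_m\le C\sqrt\rho\,L_s^2R_0$. This is at most $\rho R_0$ once $\rho\ge CL_s^4$. $\blacksquare$

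\subsection{Fourier Measurements: Proof of Theorem \ref{fourier}}

The residual entries can now be heavy-tailed, so we truncate them, as in robust mean estimation \cite{catoni}. We also replace OMP by rounds that halve an error bound, in the spirit of \cite{ik}. We may take $n=2\nu$ even. Put
\[
g=\lceil\log_22\Gamma\rceil,\qquad T_0=2^{J+1}g,\qquad\Lambda=\log\big(4T_0m(g+J+1)/\delta\big)\le C\Lambda_0 .
\]

\emph{Confidence intervals.} Consider $N$ rows, taken in order, and a number $V$. Each row measures some frame $x$ and has a pilot $p$ computed from earlier rows. Call the pilot \emph{valid} if $\|x-p\|^2+n\sigma^2\le V$. If the row's observation is $y$, let $r=\sqrt n\,y-a^*p$. Let $Z$ be the average, over the $N$ rows, of
\[
p+\mathrm{Re}(ar)\,\one\{|r|\le b\},\qquad b:=\sqrt{VN/\Lambda}.
\]
Given the past, $\E[ar]=x-p$, and $\E|r|^2\le V$ if the pilot is valid. In that case each coordinate of the summand has bias at most $\mu V/b$ and variance at most $\mu^2V$, and it is within $2\mu b$ of its mean. Apply Freedman's inequality \cite{freedman} to the centered summands, multiplied by the indicators of validity. Their sum is at most $\mu\sqrt{2NV\Lambda}+\frac43\mu b\Lambda$ in absolute value, except with probability $2e^{-\Lambda}$. Hence the event that all pilots are valid and yet the interval
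\begin{equation}
Z_i\pm4\mu\sqrt{V\Lambda/N}
\label{ci}
\end{equation}
misses the average of $x_i$ over the rows has probability at most $2e^{-\Lambda}$.

\emph{One run.} A run lasts $2T_0$ frames. It is divided into epochs $l=0,1,\dots$ of $2^{J+1}$ frames each. Let $V_l=8n\sigma^2\max\{1,2^{-l}\Gamma\}$. In epoch $0$, set $p_t=\xhat_t=0$. In epoch $l\ge1$ do the following.
\begin{enumerate}
\item Start from $p=\xhat_{t-1}$. For $V=2^gV_l,2^{g-1}V_l,\dots,2V_l$ in turn, use $\lfloor\nu/g\rfloor$ new rows from the first half of the frame to form the intervals (\ref{ci}), and clip $p$ to them. Call the result $p_t$.
\item For each $j$, form the intervals (\ref{ci}) from the $\nu2^j$ second-half rows of the frames $u\in\Blk_{t,j}$, with pilots $p_u$. The block lies within a single epoch $l'\in\{l-1,l\}$, and we use $V=V_{l'}$. Get $\xhat_t$ by the clipping step of MS-CS.
\end{enumerate}
The block sums can again be accumulated recursively.

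\emph{Analysis.} A run forms at most $2T_0m(g+J+1)$ intervals. So, with probability at least $1-\delta$, every interval whose pilots are valid is correct. On this event we show by induction that, for $t$ in epoch $l$, the pilot $p_t$ is valid for $V_l$ and $\|\xhat_t-x_t\|^2\le V_l/8$.

In epoch $0$ this follows from $\|x_t\|^2\le\Gamma n\sigma^2$. For $l\ge1$, the previous squared error is at most $V_{l-1}/8\le V_l/4$. Hence
\[
\|x_t-\xhat_{t-1}\|^2+n\sigma^2\le V_l/2+8\Gamma n\sigma^2+n\sigma^2\le2^gV_l ,
\]
so the first round of step 1 has a valid pilot. A round with a valid pilot increases the error of no coordinate. So the coordinates that did not change at time $t$ still contribute at most $V_l/4$. The $k$ or fewer changed coordinates contribute at most $64k\mu^2V\Lambda/\lfloor\nu/g\rfloor\le V/4$, by the assumption on $n$. Since $V_l/4+V/4+n\sigma^2\le V/2$, the new $p$ is valid for $V/2$. Thus $p_t$ is valid for $V_l$.

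For step 2, use the assignment of Appendix B with $f=0$ and $d=9kJ$. It has $b_{t,i}(j(i))=0$ for all $i$. So $x_{t,i}$ lies in all of its intervals of scale at most $j(i)$, and it is zero if $j(i)=\infty$. By Lemma \ref{clip} and $V_{l'}\le2V_l$,
\[
\|\xhat_t-x_t\|^2\le\frac{128\mu^2V_l\Lambda}{\nu}\sum_jk_j2^{-j}\le\frac{128\mu^2V_l\Lambda d}{\nu}\le\frac{V_l}8 .
\]
This completes the induction. In the second half of the run $V_l=16\nu\sigma^2$, so the squared error is at most $2048\mu^2\sigma^2\Lambda d$.

Finally, start a new run every $T_0$ frames, on the same measurements. At each $t>T_0$, output the estimate of the run that is in its second half. $\blacksquare$

\end{document}
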